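\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\usepackage[margin=0.8in]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SF}{\sum_{F\times\Z^d}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\begin{document}

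\title[Existence and width of planelike interfaces]{Planelike interfaces in long-range Ising models:\\ the exact existence criterion and the optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For ferromagnetic Ising models on $\Z^d$ with periodic, summable interactions and a periodic magnetic field, we obtain:
\begin{itemize}
\item a necessary and sufficient condition for the existence of a ground state whose interface is trapped in a strip of given direction,
\item the optimal growth of the width of the strip with the period of the medium, for every decay rate of the interactions,
\item the corresponding threshold for nonlocal minimal surfaces with a periodic forcing term.
\end{itemize}
Apart from a borderline case, which we also settle on the lattice, such ground states exist exactly when the two pure phases are ground states. For power-like interactions with any exponent, and for every subcritical field, the width is at most proportional to the period. For general interactions, a linear bound can be guaranteed precisely when the tails are summable.
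\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the two pure phases of a ferromagnet coexist at zero temperature, the wall between them settles in a position of least energy. In a homogeneous medium the wall may be flat. In a periodic medium it bends, so as to avoid the strong bonds and to profit from the oscillations of the external field. One then asks whether it can still follow a given hyperplane at a bounded distance, and how this distance compares with the period. We answer both questions for ferromagnetic pair interactions of arbitrary range.
\medskip

Problems of this kind originate in the work of Morse~\cite{M24} and Hedlund~\cite{H32} on minimal geodesics. They were carried over to elliptic equations by Moser~\cite{M86} and to minimal surfaces in~\cite{CdlL01,AB01}. For periodic Ising models of finite range in a small field, planelike ground states were constructed by Caffarelli and de la Llave~\cite{CdlL05}, and Braides~\cite{B14} showed that almost periodicity would not be enough. Infinite-range interactions were treated by Cozzi, Dipierro and Valdinoci~\cite{CDV17}, whose main theorem is our starting point. See also~\cite{CV18} for nonlocal phase transitions, and~\cite{DSV26} for the minimality of half-spaces when the interaction is translation invariant.
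\medskip

Our setting is that of~\cite{CDV17}. Let $d\ge2$, $\tau\in\N$ and $F:=\{0,\dots,\tau-1\}^d$. We write $|\cdot|$ and $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. A \emph{direction} is a vector $\omega\in\R^d$ with $|\omega|=1$, so that $|\omega\cdot z|\le|z|_\infty$. On the lattice, \emph{periodic} means $\tau\Z^d$-periodic. We always assume that $J:\Z^d\times\Z^d\to[0,+\infty)$ and $h:\Z^d\to\R$ satisfy
\begin{equation}\label{basic}
J_{ij}=J_{ji},\qquad J_{ii}=0,\qquad \sum_{j\in\Z^d}J_{ij}<+\infty,\qquad J_{i+k,j+k}=J_{ij},\qquad h_{i+k}=h_i
\end{equation}
for all $i,j\in\Z^d$ and $k\in\tau\Z^d$. For the quantitative results we also require either
\begin{equation}\label{ferro}
J_{ij}\ge\lambda>0\quad\mbox{whenever }|i-j|=1,
\end{equation}
or the power-like bounds
\begin{equation}\label{power}
\frac{\lambda}{|i-j|^{d+s}}\le J_{ij}\le\frac{\Lambda}{|i-j|^{d+s}}\quad\mbox{for all }i\ne j,
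\end{equation}
with $\Lambda\ge\lambda>0$ and $s>0$. The tails of $J$ are measured, for $m\in\N$ and $R>0$, by
\begin{equation}\label{Sigma}
\sigma(m):=\sup_{i\in\Z^d}\sum_{|j-i|_\infty\ge m}J_{ij}\qquad\mbox{and}\qquad\Sigma(R):=\frac1R\int_0^R\sigma(\lceil r\rceil)\,dr.
\end{equation}
Both functions are non-increasing and vanish at infinity, while $R\,\Sigma(R)$ is concave and non-decreasing. For a configuration $u:\Z^d\to\{-1,1\}$ and a finite set $\Gamma$, the Hamiltonian is
$$
H_\Gamma(u):=\sum_{(i,j)\notin(\Z^d\setminus\Gamma)^2}J_{ij}(1-u_iu_j)+\sum_{i\in\Gamma}h_iu_i.
$$

\begin{definition}
A configuration $u$ is a \emph{ground state} if $H_\Gamma(u)\le H_\Gamma(u')$ whenever $\Gamma$ is finite and $u'=u$ outside $\Gamma$. It is \emph{$\omega$-planelike of width $M\ge0$} if, for some $t\in\R$,
\begin{equation}\label{planelike}
\{i:\omega\cdot i\le t\}\subseteq\{i:u_i=1\}\subseteq\{i:\omega\cdot i\le t+M\}.
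\end{equation}
We denote by $W(\omega)\in[0,+\infty]$ the infimum of the widths of the $\omega$-planelike ground states.
\end{definition}

In these terms, \cite[Theorem~1.4]{CDV17} assumes~\eqref{ferro}, that $h$ has zero average, and that $\sup|h|\le\mu_0$. It states that $W$ is then bounded. Its proof takes $\mu_0=\lambda\tau^{-d}$, and a width $M$ for which $\Sigma(M)$ is of order $\lambda\tau^{-d}$. The bound $W\le M_0\tau$ is obtained there under~\eqref{power} with $s\in(0,1)$ and $h=0$.
\medskip

To state our results, we write $\nabla_{ij}f:=f_i-f_j$, and $\SF$ for the sum over $i\in F$ and $j\in\Z^d$. For a periodic set $A\subseteq\Z^d$ we put
$$
|A|:=\#(A\cap F),\qquad h(A):=\sum_{i\in A\cap F}h_i,\qquad P(A):=\SF J_{ij}|\nabla_{ij}\chi_A|.
$$
The relevant size of the field is
\begin{equation}\label{kappa}
\kappa:=\inf\big\{c\ge0:\ |h(A)|\le c\,P(A)\mbox{ for every periodic set }A\big\}\in[0,+\infty].
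\end{equation}
If $\kappa$ is finite, then $h$ has zero average, as one sees by taking $A=\Z^d$. Moreover, $\kappa\le1$ if and only if both constant configurations are ground states (Remark~\ref{pure}). Finally, on periodic functions $\phi:\Z^d\to\R$ we consider the \emph{cell functional}
\begin{equation}\label{cell}
\E_\omega(\phi):=\SF J_{ij}\Big(|\nabla_{ij}\phi-\omega\cdot(i-j)|-|\omega\cdot(i-j)|\Big)+\sum_{i\in F}h_i\phi_i.
\end{equation}
Thanks to the subtracted term, it is finite even when $\sum_jJ_{ij}|i-j|=+\infty$.

Our first result decides the existence problem, with no assumption other than~\eqref{basic}.

\begin{theorem}\label{criterion}
For every direction $\omega$, the following statements are equivalent:
\begin{enumerate}[\rm(a)]
\item there exists an $\omega$-planelike ground state;
\item $\E_\omega$ has a minimizer;
\item $\kappa\le1$ and, for every periodic set $A$ with $P(A)+h(A)=0$, the set of numbers $\{\omega\cdot(i-j): i\in A,\ j\notin A,\ J_{ij}>0\}$ is bounded from above.
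\end{enumerate}
In this case, for every minimizer $\phi$ and every $t\in\R$, the configuration equal to $1$ exactly on $\{i:\omega\cdot i\le\phi_i+t\}$ is a ground state, and
\begin{equation}\label{Wosc}
W(\omega)\le\inf\big\{\osc\phi:\ \phi\mbox{ minimizes }\E_\omega\big\}\le W(\omega)+\tau.
\end{equation}
\end{theorem}

\begin{corollary}\label{tricho}
If $\kappa<1$, then $W$ is bounded. If $\kappa>1$, there are no planelike ground states. If $\kappa=1$, then $W$ is bounded when $J$ has finite range, while there are no planelike ground states when $J_{ij}>0$ for all $i\ne j$.
\end{corollary}

Next we estimate the width. The proofs bound $\osc\phi$, so the position $t$ of the strip in~\eqref{planelike} can be prescribed at will.

\begin{theorem}\label{general}
Assume~\eqref{ferro} and $\kappa<1$. Then $W(\omega)\le M$ for every direction $\omega$, provided that
\begin{equation}\label{Mcond}
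\Sigma(M)<\frac{(1-\kappa)\lambda}{2d\,\tau}.
\end{equation}
Moreover, under~\eqref{ferro}, every field with zero average and $\sup|h|\le\mu$ has $\kappa\le\mu\tau/(8\lambda)$.
\end{theorem}

Thus $\tau^{-d}$ is replaced by $\tau^{-1}$, both in the admissible size of the field and in the condition on the width. If $\sigma(m)\le\Lambda m^{-s}$, then~\eqref{Mcond} gives a width of order $\tau^{1/s}$ for $s<1$, of order $\tau\log\tau$ for $s=1$, and of order $\tau$ for $s>1$. The argument of~\cite{CDV17} gives $\tau^{d/s}$, $\tau^d\log\tau$ and $\tau^d$, respectively.

For power-like interactions, the linear bound holds for all exponents and for all fields for which a planelike ground state exists. For $R\ge1$ we set
$$
\rho_s(R):=R^{-s}\ \mbox{ if }s<1,\qquad\rho_1(R):=R^{-1}\log(1+R),\qquad\rho_s(R):=R^{-1}\ \mbox{ if }s>1.
$$

\begin{theorem}\label{powerthm}
Assume~\eqref{power} with $s>0$. Then planelike ground states exist if and only if $\kappa<1$. In this case, with $\Theta:=\Lambda/((1-\kappa)\lambda)$, every direction satisfies
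$$
W(\omega)\le M_0\,\tau,\qquad\mbox{where}\quad M_0:=C\begin{cases}\Theta^{1/s}&\mbox{if }s<1,\\ \Theta\big(1+\frac{\log\Theta}{\log(1+\tau)}\big)&\mbox{if }s=1,\\ \Theta&\mbox{if }s>1.\end{cases}
$$
Every field with zero average and $\sup|h|\le\mu$ has $\kappa\le C\mu/(\lambda\rho_s(\tau))$. The constant $C$ depends only on $d$ and $s$.
\end{theorem}

For large $\tau$, only the constants in these two estimates can be improved.

\begin{theorem}\label{optimal}
Let $\lambda>0$ and $\kappa_0\in[0,1)$.
\begin{enumerate}[\rm(i)]
\item Let $\sigma_0:\N\to[0,+\infty)$ be non-increasing and vanishing at infinity, with $\sigma_0(1)\ge2000\,d\lambda$, and let $\Sigma_0$ be its average as in~\eqref{Sigma}. For every $\tau$ with $\Sigma_0(\tau)\le(1-\kappa_0)\lambda$ there exist $J$ and $h$ satisfying~\eqref{basic}, \eqref{ferro}, $\sigma\le\sigma_0$ and $\kappa\le\kappa_0$, for which
$$
\Sigma_0\big(W(e_d)\big)\le\frac{4000\,(1-\kappa_0)\lambda}{\tau}.
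$$
\item For every $s>0$ there are $c,C>0$, depending only on $d$ and $s$, with the following property. Let $\Lambda\ge C\lambda$, $\Theta_0:=\Lambda/((1-\kappa_0)\lambda)$ and $\tau\ge\Theta_0^2$. Then there exist $J$ and $h$ satisfying~\eqref{basic}, \eqref{power} and $\kappa\le\kappa_0$, for which
$$
W(e_d)\ge c\,\Theta_0^{\max\{1,1/s\}}\,\tau.
$$
\end{enumerate}
\end{theorem}

In particular, the class of models in~(i) has $W=O(\tau)$ if and only if $\sum_m\sigma_0(m)<+\infty$. The bounds on $\kappa$ are also sharp: the threshold $\mu=8\lambda/\tau$ is exact for even $\tau$ (Subsection~\ref{fieldsub}). That a width of order $\tau$ may be needed was already shown, for $d=2$ and $s<1$, in~\cite[Appendix~B]{CDV17}.
\medskip

The method applies to nonlocal minimal surfaces, in the sense of~\cite{CRS10}. Let $K$ be a symmetric measurable kernel on $\R^d\times\R^d$, invariant under $(x,y)\mapsto(x+k,y+k)$ for $k\in\Z^d$, with
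\begin{equation}\label{Khyp}
\lambda\,\chi_{\{|x-y|\le\delta\}}\le K(x,y)\le\frac{\Lambda}{|x-y|^{d+s}}
\end{equation}
for some $\lambda,\Lambda,\delta>0$ and $s\in(0,1)$. Let $h\in L^\infty(\R^d)$ be $\Z^d$-periodic. A set $E$ is a \emph{class~A minimizer} if, for every bounded open set $\Omega$, the quantity
$$
\Per_K(E;\Omega)+\frac12\int_{E\cap\Omega}h,\qquad\mbox{with}\quad\Per_K(E;\Omega):=\frac12\iint_{\R^{2d}\setminus(\R^d\setminus\Omega)^2}K(x,y)|\chi_E(x)-\chi_E(y)|\,dx\,dy,
$$
is finite and minimal among the sets that agree with $E$ outside $\Omega$. Planelike sets, $|A|$, $h(A)$, $P(A)$ and $\kappa$ are defined as before, with $F=[0,1)^d$ and integrals in place of sums. In~\eqref{kappa} we take the measurable periodic sets with $P(A)<+\infty$.

\begin{theorem}\label{continuum}
Assume~\eqref{Khyp}. If $\kappa<1$, there are planelike class~A minimizers in every direction, with a width that depends only on $d$, $s$, $\delta$, $\lambda$, $\Lambda$ and $\kappa$. If $\kappa>1$, there are none.

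If in addition $K(x,y)\ge\lambda|x-y|^{-d-s}$, there are none for $\kappa=1$ either, and for $\kappa<1$ the width is at most $C(d,s)\,\Theta^{1/s}$, with $\Theta:=\Lambda/((1-\kappa)\lambda)$.
\end{theorem}

The case $h=0$, $K\ge\lambda|x-y|^{-d-s}$ is contained in~\cite{CDV17,CV18}. Small forcing terms were recently treated by Dipierro, Novaga, Valdinoci and Villa~\cite{DNVV26}, for translation and rotation invariant kernels that have a finite first moment and a non-integrable singularity. They ask whether planelike minimizers exist when the singular lower bound is dropped, so that $K$ may be integrable. Theorem~\ref{continuum} gives a positive answer. We leave open the case $\kappa=1$ for kernels that only satisfy~\eqref{Khyp}.
\medskip

The idea of obtaining planelike minimizers as level sets of solutions to a convex cell problem is due to Chambolle and Thouroude~\cite{CT09}. They work with local perimeters, under a coercivity assumption akin to $\kappa<1$; see also~\cite{CGN14,DNVV26}. On lattices, Chambolle and Kreutz~\cite{CK23} proved a cell formula for the surface tension when $J$ has a finite first moment. They also gave an example, with non-symmetric coefficients, in which the cell problem has no solution, for a reason similar to the one that operates here at $\kappa=1$. Proposition~\ref{level} below is a form of the calibration arguments of~\cite{CT09,C20,P20,DNVV26}, and our $L^\infty$ bounds use the truncation method of De Giorgi and Stampacchia~\cite{S65}. What we add is the renormalization~\eqref{cell}, the necessity of the cell problem together with the exact condition for its solvability, and the sharp estimates. These rest on an inequality (Lemma~\ref{cacc}) that takes the place of the density estimates in~\cite{CDV17,DNVV26}.
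\medskip

Section~\ref{cellsec} contains the proofs of Theorem~\ref{criterion} and Corollary~\ref{tricho}. Theorems~\ref{general}, \ref{powerthm} and~\ref{continuum} are proved in Sections~\ref{gensec}, \ref{powsec} and~\ref{contsec}. The examples of Theorem~\ref{optimal} are built in Appendix~\ref{app}.

\section{The cell problem. Proof of Theorem~\ref{criterion}}\label{cellsec}

We identify a configuration $u$ with the set $E=\{u=1\}$. Since $1-u_iu_j=2|\nabla_{ij}\chi_E|$, the set $E$ is a ground state if and only if
$$
\HH(G|E):=\sum_{i,j\in\Z^d}J_{ij}\big(|\nabla_{ij}\chi_G|-|\nabla_{ij}\chi_E|\big)+\sum_{i\in\Z^d}h_i(\chi_G-\chi_E)_i\ge0
$$
whenever $G\triangle E$ is finite. If a summable function $f(i,j)$ is invariant under simultaneous translations of $i$ and $j$ in $\tau\Z^d$, then $\SF f(i,j)=\SF f(j,i)$, and $F$ can be replaced by any fundamental domain. We use this without further mention. The functional $\E_\omega$ is convex and continuous on a space of finite dimension, and $\E_\omega(\phi+c)=\E_\omega(\phi)+c\,h(\Z^d)$. To a periodic function $\phi$ we associate
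$$
v_i:=\phi_i-\omega\cdot i .
$$

\subsection{From the cell problem to ground states}

\begin{proposition}\label{level}
Let $\omega\in\R^d$ and let $\phi$ minimize $\E_\omega$. Then $E:=\{v\ge t\}$ is a ground state for every $t\in\R$.
\end{proposition}

\begin{proof}
Let $\NN(a,b)$ be the right derivative of $\varepsilon\mapsto|a+\varepsilon b|$ at $0$. It equals $b\sgn a$ if $a\ne0$ and $|b|$ if $a=0$, and it is subadditive in $b$.

Let $G\triangle E$ be finite, $\eta:=\chi_G-\chi_E$ and $\bar\eta_i:=\sum_{k\in\tau\Z^d}\eta_{i+k}$. We differentiate $\E_\omega$ at $\phi$ in the direction $\bar\eta$. Using the subadditivity and the identity $\nabla_{i+k,j+k}v=\nabla_{ij}v$, we get
$$
0\le\SF J_{ij}\,\NN(\nabla_{ij}v,\nabla_{ij}\bar\eta)+\sum_{i\in F}h_i\bar\eta_i\le\sum_{i,j\in\Z^d}J_{ij}\,\NN(\nabla_{ij}v,\nabla_{ij}\eta)+\sum_{i\in\Z^d}h_i\eta_i.
$$
Either $\nabla_{ij}\chi_E=0$, or $\nabla_{ij}\chi_E$ and $\nabla_{ij}v$ are nonzero and have the same sign. In both cases
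$$
\NN(\nabla_{ij}v,\nabla_{ij}\eta)\le\NN(\nabla_{ij}\chi_E,\nabla_{ij}\eta)\le|\nabla_{ij}\chi_G|-|\nabla_{ij}\chi_E|,
$$
the last step by convexity. Hence $\HH(G|E)\ge0$.
\end{proof}

\begin{remark}\label{pure}
If $\kappa\le1$, then $\E_0(\psi)=\int_\R\big(P(\{\psi>t\})+h(\{\psi>t\})\big)\,dt\ge0$ for all periodic $\psi$. So $\phi=0$ minimizes $\E_0$, and Proposition~\ref{level} shows that both constants are ground states. Conversely, suppose that they are ground states. Reverse their spins on $A\cap\{0,\dots,n\tau-1\}^d$, divide the change of energy by $2n^d$ and let $n\to+\infty$. This gives $P(A)\pm h(A)\ge0$, that is, $\kappa\le1$.
\end{remark}

\subsection{Solvability of the cell problem}

For $g\ge0$ and a periodic set $A$, let
$$
X_g(A):=\sum_{i\in A\cap F}\ \sum_{j\notin A,\ \omega\cdot(i-j)>g}J_{ij}.
$$
There are finitely many periodic sets, and $X_g(A)$ decreases to $0$ as $g\to+\infty$. Therefore, condition~(c) of Theorem~\ref{criterion} is equivalent to the existence of $g\ge0$ such that
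\begin{equation}\label{gap}
h(\Z^d)=0\qquad\mbox{and}\qquad P(A)+h(A)\ge4X_g(A)\quad\mbox{for every periodic set }A.
\end{equation}

\begin{proposition}\label{solv}
If $\phi$ minimizes $\E_\omega$, then~\eqref{gap} holds for every $g\ge\osc\phi+1$. Conversely, if~\eqref{gap} holds, then $\E_\omega$ has a minimizer with oscillation at most $(\tau^d-1)g$.
\end{proposition}

\begin{proof}
Let $\phi$ be a minimizer. Adding constants to it, we see that $h(\Z^d)=0$. For $i\in A$ and $j\notin A$, the number $|\nabla_{ij}v+1|-|\nabla_{ij}v|$ is at most $1$, and it equals $-1$ if $\omega\cdot(i-j)>g$. Hence
$$
0\le\E_\omega(\phi+\chi_A)-\E_\omega(\phi)\le P(A)+h(A)-4X_g(A).
$$

Now assume~\eqref{gap} and let $\phi$ be any periodic function. Suppose that two consecutive values of $\phi$ differ by $g+\varepsilon$, with $\varepsilon>0$, and let $A$ be the set where $\phi$ is at least the larger one. For $i\in A$ and $j\notin A$, the number $|\nabla_{ij}v|-|\nabla_{ij}v-\varepsilon|$ is at least $-\varepsilon$, and it equals $\varepsilon$ if $\omega\cdot(i-j)\le g$. Hence
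$$
\E_\omega(\phi)-\E_\omega(\phi-\varepsilon\chi_A)\ge\varepsilon\big(P(A)+h(A)-4X_g(A)\big)\ge0.
$$
In this way each gap between consecutive values can be reduced to at most $g$ without raising the energy. The infimum of $\E_\omega$ is therefore its minimum on the compact set $\{0\le\phi\le(\tau^d-1)g\}$.
\end{proof}

\subsection{From ground states to the cell problem}

After permuting and reflecting the axes, we may suppose that $\omega_d>0$. We call \emph{vertical} the lines parallel to $e_d$, and we set
$$
\alpha:=\tau\omega_d\in(0,\tau],\qquad L_n:=\{k\in\tau\Z^d:0\le k_1,\dots,k_{d-1}<n\tau\}.
$$
For a function $f$ of one or two sites we write
$$
\langle f\rangle_n:=\frac{\alpha}{n^{d-1}}\sum_{k\in L_n}f(\cdot+k),
$$
where all the arguments are translated by $k$. The set $L_n$ consists of $n^{d-1}$ vertical lines, and along each of them $\omega\cdot k$ runs through an arithmetic progression of step $\alpha$. In what follows, the sum defining $\langle f\rangle_n$ always has finitely many nonzero terms.

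\begin{lemma}\label{cylinder}
Let $E$ be a ground state and $R>0$. There is a sequence $\varepsilon_n\to0$ such that, for every set $G$ with $G\triangle E\subseteq\{|\omega\cdot i|\le R\}$,
$$
\SF J_{ij}\big\langle|\nabla\chi_G|-|\nabla\chi_E|\big\rangle_n(i,j)+\sum_{i\in F}h_i\langle\chi_G-\chi_E\rangle_n(i)\ge-\varepsilon_n.
$$
Moreover, the brackets are bounded uniformly in $i$, $j$, $n$ and $G$.
\end{lemma}

\begin{proof}
The set $Z:=G\triangle E$ meets each vertical line in at most $2R/\omega_d+1$ sites, which gives the last claim. Let $\Gamma_n:=F+L_n$ and $G_n:=(G\cap\Gamma_n)\cup(E\setminus\Gamma_n)$. Then $G_n\triangle E$ is finite, and so $\HH(G_n|E)\ge0$.

Multiplied by $n^{d-1}/\alpha$, the left-hand side in the statement differs from $\HH(G_n|E)$ only through the pairs with exactly one site in $\Gamma_n$. The difference is thus at most
$$
3\sum_{i\in\Gamma_n,\ j\notin\Gamma_n}J_{ij}\big(\chi_Z(i)+\chi_Z(j)\big).
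$$
At most $(n\tau)^{d-2}\min\{|z|,n\tau\}$ vertical lines of $\Gamma_n$ leave $\Gamma_n$ when translated by $z$. So the last sum is bounded by
$$
C\,n^{d-1}\sum_{z\in\Z^d}\Big(\max_{i\in F}J_{i,i+z}\Big)\min\Big\{\frac{|z|}{n\tau},1\Big\},
$$
with $C$ independent of $n$ and $G$. This is $o(n^{d-1})$ by dominated convergence.
\end{proof}

\begin{proposition}\label{converse}
If $E$ is an $\omega$-planelike ground state of width $M$, then $\E_\omega$ has a minimizer with oscillation at most $M+\tau$.
\end{proposition}

\begin{proof}
We first apply Lemma~\ref{cylinder} to $G=E\pm\tau e_d$. The first bracket vanishes, since $L_n$ is invariant under this translation, and the second one equals $\pm\alpha$. Hence $h(\Z^d)=0$.

Next, by~\eqref{planelike} and a count on each vertical line,
\begin{equation}\label{count}
\langle\nabla\chi_E\rangle_n(i,j)\le M+\alpha-\omega\cdot(i-j).
\end{equation}
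Exchanging $i$ and $j$ gives a bound from below. So, along a subsequence, $v_i:=\lim_n\langle\nabla\chi_E\rangle_n(i,0)$ exists for every $i$, and $\langle\nabla\chi_E\rangle_n(i,j)\to\nabla_{ij}v$. Translating $i$ and $j$ by a fixed $\ell\in\tau\Z^d$ changes this bracket by $O(1/n)$, whence $v_{i+\ell}=v_i+v_\ell$. The function $\phi_i:=v_i+\omega\cdot i$ has $\osc\phi\le M+\alpha$, by~\eqref{count}. Its restriction to $\tau\Z^d$ is additive and bounded, hence zero. Therefore $\phi$ is periodic.

It remains to prove that $\phi$ is a minimizer. Let $\psi$ be periodic, $w_i:=\psi_i-\omega\cdot i$ and $G_t:=\{w\ge t\}$. Since $w_{i+\tau e_d}=w_i-\alpha$, the layer-cake formula on each vertical line gives
$$
\frac1\alpha\int_0^\alpha\big\langle|\nabla\chi_{G_t}|\big\rangle_n(i,j)\,dt=|\nabla_{ij}w|,\qquad\frac1\alpha\int_0^\alpha\big\langle\nabla\chi_{G_t}\big\rangle_n(i,j)\,dt=\nabla_{ij}w.
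$$
We apply Lemma~\ref{cylinder} to $G_t$ and average over $t\in[0,\alpha]$. We obtain
\begin{equation}\label{averaged}
\SF J_{ij}\Big(|\nabla_{ij}w|-\big\langle|\nabla\chi_E|\big\rangle_n(i,j)\Big)+\sum_{i\in F}h_i\,c_n(i)\ge-\varepsilon_n,
\end{equation}
where $c_n(i):=\alpha^{-1}\int_0^\alpha\langle\chi_{G_t}-\chi_E\rangle_n(i)\,dt$. Here $c_n(i)-c_n(0)\to\nabla_{i0}(w-v)=\nabla_{i0}(\psi-\phi)$. Since $h(\Z^d)=0$, the second sum in~\eqref{averaged} tends to $\sum_Fh_i(\psi_i-\phi_i)$. The terms in parentheses are uniformly bounded, and their upper limit is at most $|\nabla_{ij}w|-|\nabla_{ij}v|$. By Fatou's Lemma, $\E_\omega(\psi)-\E_\omega(\phi)\ge0$.
\end{proof}

\subsection{Completion of the proofs}

The set $\{v\ge t\}$ is $\omega$-planelike of width $\osc\phi$. Hence Propositions~\ref{level} and~\ref{converse} give the equivalence of~(a) and~(b), as well as~\eqref{Wosc}. Proposition~\ref{solv} gives the equivalence of~(b) and~(c). This proves Theorem~\ref{criterion}.

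We turn to Corollary~\ref{tricho}. If $\kappa<1$, choose $g\in\N$ with $4\tau^d\sigma(g)\le(1-\kappa)P(A)$ for all periodic $A$ with $P(A)>0$. If $\kappa=1$ and $J$ has finite range, let $g$ be the range. In both cases~\eqref{gap} holds for every direction, and so $W\le(\tau^d-1)g$. If $\kappa>1$, then~(c) fails. Finally, if $\kappa=1$, there is a periodic set $A$ with $-h(A)=P(A)>0$. Both $A$ and its complement are nonempty and periodic, so~(c) fails when $J_{ij}>0$ for all $i\ne j$.\qed

\section{Proof of Theorem~\ref{general} for general interactions}\label{gensec}

In this section $\kappa<1$, $\phi$ is a minimizer of $\E_\omega$, and $A_t:=\{\phi>t\}$.

\subsection{An oscillation estimate}

\begin{lemma}\label{cacc}
For every $t\in\R$,
$$
(1-\kappa)\int_t^{+\infty}P(A_r)\,dr\le4\sum_{i\in A_t\cap F}\ \sum_{j:\ \phi_j>t-|i-j|_\infty}J_{ij}\min\big\{\phi_i-t,\,|i-j|_\infty\big\}.
$$
\end{lemma}

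\begin{proof}
Let $\psi:=(\phi-t)_+$. We compare $\phi$ with $\phi-\psi=\min\{\phi,t\}$. Take a pair with $\psi_i>\psi_j$, so that $i\in A_t$, and write $p:=\omega\cdot(i-j)$. Then $\nabla_{ij}(\phi-\psi)=(t-\phi_j)_+$ and
$$
|\nabla_{ij}\phi-p|-|\nabla_{ij}(\phi-\psi)-p|=\int_{(t-\phi_j)_+}^{(t-\phi_j)_++\nabla_{ij}\psi}\sgn(r-p)\,dr=\nabla_{ij}\psi-2\ell_{ij},
$$
where $\ell_{ij}$ is the length of the part of the interval of integration that lies below $p$. We have $\ell_{ij}\le\min\{\phi_i-t,|i-j|_\infty\}$, and $\ell_{ij}=0$ unless $\phi_j>t-|i-j|_\infty$. By minimality,
$$
\SF J_{ij}|\nabla_{ij}\psi|+\sum_{i\in F}h_i\psi_i\le4\sum_{i\in F}\ \sum_{j:\ \psi_j<\psi_i}J_{ij}\ell_{ij}.
$$
The left-hand side equals $\int_t^{+\infty}(P(A_r)+h(A_r))\,dr$, and we conclude by~\eqref{kappa}.
\end{proof}

\begin{proposition}\label{oscprop}
Suppose that, for some $\gamma>0$ and $\theta\in(0,1)$,
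\begin{equation}\label{iso}
P(A)\ge\gamma\,|A|\Big(\frac{2|A|}{\tau^d}\Big)^{-\theta}\quad\mbox{for all periodic $A$ with }0<|A|\le\frac{\tau^d}2.
\end{equation}
If $\phi$ is not constant, there is $b>0$ with $\osc\phi\le2b$ and $\Sigma(b)\ge\theta(1-\kappa)\gamma/4$.
\end{proposition}

\begin{proof}
Subtracting a median, we may assume that $|\{\phi>0\}|$ and $|\{\phi<0\}|$ are at most $\tau^d/2$. Let $b:=\max|\phi|$. Changing the signs of $\phi$, $\omega$ and $h$ if needed, we have $b=\max\phi$. Observe that
\begin{equation}\label{moment}
\sum_{j\in\Z^d}J_{ij}\min\{b,|i-j|_\infty\}=\int_0^b\sum_{|j-i|_\infty>r}J_{ij}\,dr\le b\,\Sigma(b).
\end{equation}
For $t\in[0,b)$ set $a(t):=2|A_t|/\tau^d\in(0,1]$ and $Y(t):=\int_t^ba(r)^{1-\theta}\,dr$. Lemma~\ref{cacc}, \eqref{iso} and~\eqref{moment} give
$$
Y(t)\le B\,a(t),\qquad\mbox{with}\quad B:=\frac{4\,b\,\Sigma(b)}{(1-\kappa)\gamma}.
$$
Hence $-(Y^\theta)'=\theta\,Y^{\theta-1}a^{1-\theta}\ge\theta B^{\theta-1}$ a.e.\ in $(0,b)$. Integrating, we find $\theta\,b\,B^{\theta-1}\le Y(0)^\theta\le B^\theta$. Thus $\theta b\le B$, which is the claim.
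\end{proof}

\subsection{Completion of the proof of Theorem~\ref{general}}\label{isosub}

Let $A$ be periodic, with $0<|A|\le\tau^d/2$. For $z\in\Z^d$ define
$$
D(z):=\sum_{i\in F}|\chi_A(i+z)-\chi_A(i)|=2\,\#\{i\in A\cap F:i+z\notin A\}.
$$
The function $D$ is even and subadditive. Let $r\le\tau$ be a positive integer with $r^d\ge2|A|$. The $r^d$ points of $\Z^d\cap(-r/2,r/2]^d$ are distinct modulo $\tau\Z^d$, and therefore
\begin{equation}\label{avD}
\frac1{r^d}\sum_{z\in\Z^d\cap(-r/2,r/2]^d}D(z)\ge2|A|\Big(1-\frac{|A|}{r^d}\Big)\ge|A|.
\end{equation}
On the other hand, $D(z)\le\sum_n|z_n|D(e_n)$, and the average of $|z_n|$ over these points is at most $r/4$. By~\eqref{ferro},
\begin{equation}\label{isonn}
P(A)\ge2\lambda\sum_{n=1}^dD(e_n)\ge\frac{8\lambda|A|}{r}.
\end{equation}

If $h$ has zero average and $\sup|h|\le\mu$, then $|h(A)|=|h(\Z^d\setminus A)|\le\mu|A|$. So~\eqref{isonn} with $r=\tau$ gives $\kappa\le\mu\tau/(8\lambda)$.

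With $r=\lceil(2|A|)^{1/d}\rceil\le2(2|A|)^{1/d}$ we obtain instead~\eqref{iso}, for $\gamma=4\lambda/\tau$ and $\theta=1/d$. A minimizer $\phi$ exists by Corollary~\ref{tricho} and Theorem~\ref{criterion}. If it is not constant, Proposition~\ref{oscprop} and~\eqref{Mcond} yield
$$
\Sigma(2b)\ge\frac{\Sigma(b)}2\ge\frac{(1-\kappa)\lambda}{2d\,\tau}>\Sigma(M).
$$
Hence $\osc\phi\le2b<M$, and the theorem follows from~\eqref{Wosc}.\qed

\section{Proof of Theorem~\ref{powerthm} for power-like interactions}\label{powsec}

Here $c$ and $C$ denote positive constants that depend only on $d$ and $s$. A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$. For $R\ge1$,
\begin{equation}\label{rhos}
\sum_{z\ne0}\frac{\min\{|z|,R\}}{|z|^{d+s}}\le C R\,\rho_s(R)\qquad\mbox{and}\qquad\sum_{m\le R\ \rm dyadic}m^{1-s}\ge c\,R\,\rho_s(R).
\end{equation}
Also, \eqref{power} gives $\sigma(m)\le C\Lambda m^{-s}$, and so $\Sigma(R)\le C\Lambda\rho_s(R)$.

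\begin{lemma}\label{isopower}
Under~\eqref{power}, inequality~\eqref{iso} holds with $\gamma=c\lambda\rho_s(\tau)$ and $\theta=\min\{s,1/2\}/d$.
\end{lemma}

\begin{proof}
Let $D$ be as in Subsection~\ref{isosub} and $r:=\lceil(2|A|)^{1/d}\rceil\le\tau$. By~\eqref{avD}, there is $z^*$ with $|z^*|_\infty\le r$ and $D(z^*)\ge|A|$. Let $m\le r$ be dyadic. We can write $z^*$ as a sum of at most $2r/m$ vectors of $\Z^d$ with $|z|_\infty\le m$. One of them satisfies $D(z)\ge m|A|/(2r)$. Summing the inequality $D(z)\le D(y)+D(z-y)$ over $|y|_\infty\le m$, we get
$$
\sum_{|y|_\infty\le2m}D(y)\ge c\,m^{d+1}\frac{|A|}r.
$$
We multiply by $m^{-d-s}$ and sum over the dyadic $m\le r$. By~\eqref{rhos},
$$
P(A)\ge\lambda\sum_{y\ne0}\frac{D(y)}{|y|^{d+s}}\ge c\lambda\frac{|A|}r\sum_{m\le r\ \rm dyadic}m^{1-s}\ge c\lambda|A|\,\rho_s(r).
$$
To conclude, note that $\rho_s(r)\ge c\,(\tau/r)^{\min\{s,1/2\}}\rho_s(\tau)$ and $r\le2(2|A|)^{1/d}$.
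\end{proof}

\begin{proof}[Proof of Theorem~\ref{powerthm}]
The first claim is contained in Corollary~\ref{tricho}. Lemma~\ref{isopower} gives $P(A)\ge c\lambda\rho_s(\tau)|A|$ when $|A|\le\tau^d/2$, and the bound on $\kappa$ follows as in Subsection~\ref{isosub}.

Let now $\kappa<1$, let $b$ be given by Proposition~\ref{oscprop}, and put $x:=b/\tau$. By~\eqref{Wosc}, it suffices to bound $x$, and we may assume that $x\ge1$. Then
$$
C\Lambda\rho_s(x\tau)\ge\Sigma(b)\ge c(1-\kappa)\lambda\rho_s(\tau).
$$
This reads $x^s\le C\Theta$ if $s<1$, and $x\le C\Theta$ if $s>1$. If $s=1$, it gives
$$
x\le C\Theta\Big(1+\frac{\log x}{\log(1+\tau)}\Big).
$$
In particular $x\le C\Theta\sqrt x$, so $x\le C\Theta^2$. Inserting this bound in the logarithm completes the proof.
\end{proof}

\section{Planelike minimizers for the $K$-perimeter with a forcing term.\\ Proof of Theorem~\ref{continuum}}\label{contsec}

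We keep the previous notation, with $\tau=1$, $F=[0,1)^d$, $K$ in place of $J$, and integrals in place of sums. Inclusions are understood up to null sets. With these conventions, $\HH(G|E)$ is twice the difference between the energies of $G$ and $E$.

\subsection{Isoperimetric inequalities}

Let $|A|\le1/2$. As in~\eqref{avD}, the average of $D$ over the cube centered at $0$ with side $r:=(2|A|)^{1/d}$ is at least $|A|$. If $K\ge\lambda|x-y|^{-d-s}$, this gives
\begin{equation}\label{isoK}
P(A)\ge\lambda\,(dr)^{-d-s}r^d|A|\ge c(d,s)\,\lambda\,|A|^{1-s/d}.
\end{equation}
Under~\eqref{Khyp} alone, take $z^*$ in that cube with $D(z^*)\ge|A|$ and split it into $\lceil2d/\delta\rceil$ vectors $z$ with $|z|\le\delta/2$. Integrating $D(z)\le D(y)+D(z-y)$ over $|y|\le\delta/2$, we find
\begin{equation}\label{cheeger}
P(A)\ge\lambda\int_{\{|y|\le\delta\}}D(y)\,dy\ge\gamma|A|,\qquad\mbox{with }\gamma=\gamma(d,\delta,\lambda)>0.
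\end{equation}
In particular, $\kappa\le\|h\|_{L^\infty}/\gamma$ whenever $h$ has zero average.

\subsection{Existence for $\kappa<1$}

Let $\mathcal X$ be the space of bounded periodic functions for which $\int_F\int_{\R^d}K|\nabla\phi|$ is finite. If $|\phi|\le N$, the first integrand in $\E_\omega(\phi)$ differs from $K|\nabla\phi|$ by at most $2K\min\{2N,|x-y|_\infty\}$, which is integrable on $F\times\R^d$. Hence, on $\{|\phi|\le N\}\subset L^2(F)$, the functional $\E_\omega$ is convex, finite exactly on $\mathcal X$, and lower semicontinuous by Fatou's Lemma. By weak compactness it has a minimizer there. Let $\phi$ be this minimizer minus one of its medians. As $h$ has zero average, the energy is unchanged.

We claim that $\|\phi\|_{L^\infty}$ is bounded independently of $N$ and $\omega$. By symmetry it is enough to bound $\phi$ from above. Truncation at a level $t\ge0$ preserves the constraint, so Lemma~\ref{cacc} holds for $t\ge0$, with the same proof.

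If $K\ge\lambda|x-y|^{-d-s}$, we repeat the proof of Proposition~\ref{oscprop}. We use~\eqref{isoK} for~\eqref{iso}, and the bound $C\Lambda b^{1-s}$ in~\eqref{moment}. The outcome is $\|\phi\|_{L^\infty}\le C(d,s)\Theta^{1/s}$.

In the general case, constants may depend on $d$, $s$, $\delta$, $\lambda$, $\Lambda$ and $\kappa$. Let $V(t):=|A_t|$, $I(t):=\int_F(\phi-t)_+$ and $\beta:=(1-\kappa)\gamma/4$. In Lemma~\ref{cacc} we separate the pairs with $|x-y|_\infty\le r$ from the others. By~\eqref{cheeger}, for all $t\ge0$ and $r>0$,
\begin{equation}\label{split}
\beta I(t)\le Cr^{1-s}V(t)+I(t)\,\esssup_{x\in F}\int_{\{|x-y|_\infty>r,\ \phi(y)>t-|x-y|_\infty\}}K(x,y)\,dy.
\end{equation}
Fix $R\ge1$ so large that the region $|x-y|_\infty>R$ contributes at most $\beta/4$ to the last integral, and let $r_l:=2^{-l}R$. The shell $r_{l+1}<|x-y|_\infty\le r_l$ contributes at most
$$
\Lambda\,r_{l+1}^{-d-s}(2R+1)^d\,V(t-r_l)\le C_1\,2^{l(d+1)}V(t-r_l).
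$$
Set $\varepsilon:=\beta/(8C_1)$. We construct levels $t_l\ge0$ with
\begin{equation}\label{levels}
V(t_l)\le\varepsilon\,2^{-l(d+2)}\qquad\mbox{and}\qquad t_{l+1}=t_l+r_l+C_2\,r_{l+1}^{1-s}.
\end{equation}
By~\eqref{split} with $t=0$ and $r=R$ we have $I(0)\le C$, so we can take $t_0:=C/\varepsilon$. Given $t_0,\dots,t_n$, let $t:=t_n+r_n$. Then $t-r_l\ge t_l$ for all $l\le n$, and the shells with $l\le n$ contribute at most $2C_1\varepsilon=\beta/4$ in total. So~\eqref{split} with $r=r_{n+1}$ gives $I(t)\le Cr_{n+1}^{1-s}V(t_n)$. Since $V(t+\ell)\le I(t)/\ell$ for $\ell>0$, the choice $C_2:=2^{d+2}C$ yields~\eqref{levels} for $t_{n+1}$. The levels converge, and $\phi\le\lim_lt_l$ a.e. The claim is proved.

For large $N$ we thus have $\|\phi\|_{L^\infty}<N$. By convexity, $\phi$ minimizes $\E_\omega$ on the whole of $\mathcal X$. For $T>0$ and $\Omega$ bounded and open,
$$
\int_{-T}^T\Per_K(\{v\ge t\};\Omega)\,dt\le\int_\Omega\int_{\R^d}K\min\{|\nabla v|,2T\}<+\infty.
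$$
Hence, for a.e.~$t$, the set $E:=\{v\ge t\}$ has locally finite $K$-perimeter. If $G$ is a competitor for $E$ with finite energy, then $\eta:=\chi_G-\chi_E$ has bounded support and $\iint K|\nabla\eta|<+\infty$. So its periodization belongs to $\mathcal X$, and the proof of Proposition~\ref{level} gives $\HH(G|E)\ge0$. Therefore $E$ is a class~A minimizer, and it is planelike of width $\osc\phi$.

\subsection{Necessity}

Let $E$ be an $\omega$-planelike class~A minimizer of width $M$, and assume that $\omega_d>0$. Lemma~\ref{cylinder}, apart from its last claim, holds for every $G$ of locally finite $K$-perimeter. The proof is the same, the error being now at most
$$
Cn^{d-2}\int_{\R^d}\frac{\min\{|z|,n\}}{|z|^{d+s}}\,dz=O(n^{d-1-s}).
$$
As in Proposition~\ref{converse}, the choice $G=E\pm e_d$ shows that $h$ has zero average.

Let $\ell$ be an integer multiple of $e_d$ with $q:=\omega\cdot\ell\in(M,M+1]$. Then $E':=E+\ell$ contains $E$, and $\langle\chi_{E'\setminus E}\rangle_n=q$. Given a periodic set $A$ with $P(A)<+\infty$, we take $G:=E\cup(E'\cap A)$. Then $\langle\chi_G-\chi_E\rangle_n=q\chi_A$.

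Consider the bracket $\langle|\nabla\chi_G|-|\nabla\chi_E|\rangle_n(x,y)$. It vanishes if $x,y\notin A$. It also vanishes if $x,y\in A$, because $L_n+\ell=L_n$. If $x\in A$ and $y\notin A$, only the $k$ with $x+k\in E'\setminus E$ contribute, so the bracket is at most $q$. If moreover $\omega\cdot(x-y)>2M+1$, then $y+k\in E$ for all these $k$, and the bracket equals $-q$. Letting $n\to+\infty$ in Lemma~\ref{cylinder}, we obtain
$$
P(A)+h(A)\ge4X_{2M+1}(A)\ge0.
$$
Applied to $A$ and to its complement, this gives $\kappa\le1$.

Suppose finally that $K\ge\lambda|x-y|^{-d-s}$. Restricting $y$ to one unit cube far enough in the direction $-\omega$, we see that $X_{2M+1}(A)\ge c|A|(1-|A|)$, with $c>0$ independent of $A$. Also, $|h(A)|\le2\|h\|_{L^\infty}|A|(1-|A|)$. Hence $P(A)+h(A)\ge c'|h(A)|$ for some $c'>0$ and all $A$. Passing to complements, we get $P(A)\ge(1+c')|h(A)|$, that is, $\kappa<1$.\qed

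\appendix

\section{Optimality of the estimates. Proof of Theorem~\ref{optimal}}\label{app}

\subsection{The size of the field}\label{fieldsub}

Let $\tau$ be even, let $A$ be the periodic set with $A\cap F=\{i\in F:i_1<\tau/2\}$, and let $h=\mu$ on $A$ and $h=-\mu$ elsewhere. Then $h(A)=\mu\tau^d/2$. For the nearest-neighbor interaction of strength $\lambda$ we have $P(A)=4\lambda\tau^{d-1}$, so $\kappa\ge\mu\tau/(8\lambda)$. Thus no planelike ground state exists for $\mu>8\lambda/\tau$. Under~\eqref{power}, we have $P(A)\le C\Lambda\tau^d\rho_s(\tau)$ by~\eqref{rhos}, and so $\kappa\ge c\mu/(\Lambda\rho_s(\tau))$.

\subsection{The common scheme}

From now on $\omega=e_d$. Each example has the form $J=J^0+J^1$, with $J^0$ translation invariant and $J^1\ge0$. We choose a periodic function $\phi^*$, we set $v^*_i:=\phi^*_i-i_d$, and we define
$$
h_i:=-2\kappa_0\sum_{j\in\Z^d}J^0_{ij}\sgn(\nabla_{ij}\phi^*).
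$$
For every periodic function $\psi$,
\begin{equation}\label{hdiv}
\sum_{i\in F}h_i\psi_i=-\kappa_0\SF J^0_{ij}\sgn(\nabla_{ij}\phi^*)\nabla_{ij}\psi.
\end{equation}
In particular, $\kappa\le\kappa_0$. We denote by $P^0$ and $\Sigma^0$ the quantities $P$ and $\Sigma$ associated with $J^0$.

\begin{lemma}\label{scheme}
Suppose that $J^1$ has finite range and that $J^1_{ij}=0$ whenever $v^*_i\ne v^*_j$. If $W(e_d)<R-\tau$, there is a periodic function $\phi$ with $\osc\phi\le R$ such that $v_i:=\phi_i-i_d$ satisfies
\begin{equation}\label{schemeineq}
\SF J^1_{ij}|\nabla_{ij}v|\le(1-\kappa_0)\SF J^0_{ij}|\nabla_{ij}\phi^*|+2\tau^dR\,\Sigma^0(R).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{Wosc}, there is a minimizer $\phi$ with $\osc\phi\le R$. Let $Q:=\SF J^1_{ij}|i_d-j_d|$. We use the inequalities
$$
|a|-2\min\{|a|,|p|\}\le|a-p|-|p|\le|a|.
$$
The second one and~\eqref{hdiv} give $\E_\omega(\phi^*)\le(1-\kappa_0)\SF J^0_{ij}|\nabla_{ij}\phi^*|-Q$. The first one, \eqref{hdiv} and~\eqref{moment} give $\E_\omega(\phi)\ge\SF J^1_{ij}|\nabla_{ij}v|-Q-2\tau^dR\,\Sigma^0(R)$. Since $\E_\omega(\phi)\le\E_\omega(\phi^*)$, the lemma follows.
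\end{proof}

\subsection{Proof of part~(i)}

Let $\lambda_0:=(1-\kappa_0)\lambda$ and $T(R):=R\,\Sigma_0(R)$. We have $\Sigma_0(4\tau)\ge\sigma_0(1)/(4\tau)\ge1000\lambda_0/\tau$. So there is $\bar S\ge20$ with
$$
\Sigma_0(\tau\bar S/5)=1000\lambda_0/\tau.
$$
Note also that $\tau\ge T(\tau)/\lambda_0\ge4000$. We define a slope $S\in[\bar S/2,\bar S]$, a step $b$, and the function $v^*$ on $\{0\le i_1<\tau\}$ as follows:
\begin{itemize}
\item if $\bar S\le\tau$, then $S:=\tau/\lceil\tau/\bar S\rceil$, $b:=1$ and $v^*_i:=S(i_1-\lfloor i_d/S\rfloor)$;
\item if $\bar S>\tau$, then $S:=\lfloor\bar S\rfloor$, $b:=S$ and $v^*_i:=Si_1-i_d$.
\end{itemize}
We extend $v^*$ with period $\tau$ in $i_1$. In both cases $\phi^*_i:=v^*_i+i_d$ is periodic, and
$$
\sum_{i\in F}|\phi^*_{i+e_1}-\phi^*_i|\le2S\tau^d,\qquad\sum_{i\in F}|\phi^*_{i+e_d}-\phi^*_i|\le2\tau^d.
$$
Put $R:=\tau S/5$. Then $T(R)\ge200\lambda_0S$ and $T(R)\ge\sigma_0(1)\ge2000\,d\lambda$.

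We call \emph{chain} a nonempty level set of $v^*$ inside one of the planar strips obtained by fixing $\lfloor i_1/\tau\rfloor$ and $i_2,\dots,i_{d-1}$. The chains partition $\Z^d$, and $\tau\Z^d$ permutes them freely. Ordered by the last coordinate, a chain is a sequence $z_1,\dots,z_N$ with
$$
(z_{t+m}-z_t)\cdot e_d=|z_{t+m}-z_t|_\infty=mb\qquad\mbox{and}\qquad Nb\ge\tau S-1\ge4R.
$$
Let $m_0:=\lfloor R/b\rfloor\in[1,N/4]$, and let $w_1,\dots,w_{m_0}\ge0$ be determined by
$$
w_m+\dots+w_{m_0}=\sigma_0(mb)/4\qquad\mbox{for }1\le m\le m_0.
$$
We take as $J^0$ the nearest-neighbor interaction of strength $\lambda$. We let $J^1$ be equal to $w_m$ between the sites $z_t$ and $z_{t+m}$ of each chain, for $m\le m_0$, and to zero otherwise. The tails of $J^1$ are at most $\sigma_0/2$, so that $\sigma\le\sigma_0$.

Suppose that $W(e_d)<R-\tau$, and let $\phi$ be as in Lemma~\ref{scheme}. On each chain, for $m\le m_0$, we have by telescoping
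$$
\sum_{t=1}^{N-m}|v_{z_t}-v_{z_{t+m}}|\ge\sum_{t=1}^m(v_{z_t}-v_{z_{t+N-m}})\ge m\big((N-m)b-R\big)\ge\frac{mNb}2.
$$
We sum over a family of chains that partitions a fundamental domain, counting each bond twice. This gives
$$
\SF J^1_{ij}|\nabla_{ij}v|\ge\tau^db\sum_{m=1}^{m_0}m\,w_m=\frac{\tau^d}4\,b\sum_{m=1}^{m_0}\sigma_0(mb)\ge\frac{\tau^d}8\,T(R).
$$
To justify the last step, note that if $b=1$ the sum is $T(m_0)\ge T(R)/2$. If $b=S\ge\tau$, then $b\sum_m\sigma_0(mb)\ge T(R)-T(S)$, and $T(S)\le S\,\Sigma_0(\tau)\le\lambda_0S\le T(R)/2$.

The right-hand side of~\eqref{schemeineq} is at most $(8\lambda_0S+4d\lambda)\tau^d$. This is incompatible with the two lower bounds on $T(R)$. Hence $W(e_d)\ge R-\tau\ge\tau\bar S/20$, and
$$
\Sigma_0(W(e_d))\le4\,\Sigma_0(\tau\bar S/5)=4000\lambda_0/\tau.
$$

\subsection{Proof of part~(ii) for $s<1$}

Let $J^0_{ij}:=\lambda|i-j|^{-d-s}$ for $i\ne j$. Let $A$ be the periodic set with $A\cap F=\{i\in F:i_1<\lfloor\tau/2\rfloor\}$, and let $\phi^*:=\chi_A$. Given $g\ge4\tau$, we set $J_{ij}=J_{ji}:=\Lambda|i-j|^{-d-s}$ if $i\in A$, $j\notin A$ and $i_d-j_d>g$, and $J_{ij}:=J^0_{ij}$ for the remaining pairs. Then $X_g(A)\ge c\Lambda\tau^dg^{-s}$ and, by~\eqref{hdiv},
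$$
P(A)+h(A)\le(1-\kappa_0)P^0(A)+2X_g(A)\le C(1-\kappa_0)\lambda\tau^{d-s}+2X_g(A).
$$
So~\eqref{gap} fails for $g:=c'\Theta_0^{1/s}\tau$, if $c'$ is small. This choice satisfies $g\ge4\tau$ when $\Lambda/\lambda$ is large. By Proposition~\ref{solv} and~\eqref{Wosc}, we conclude that $W(e_d)\ge g-1-\tau\ge g/2$.

\subsection{Proof of part~(ii) for $s\ge1$}

Let $S:=\lfloor c'\Theta_0\rfloor$, with $c'\le1/20$ to be chosen. If $\Lambda/\lambda$ is large, then $S\ge20$. Also, $\tau\ge(20S)^2$. We set
$$
v^*_i:=\tau\Big\lfloor\frac{Si_1-i_d}\tau\Big\rfloor\quad\mbox{for }0\le i_1<\tau,
$$
and we extend $v^*$ with period $\tau$ in $i_1$. Then $\phi^*_i:=v^*_i+i_d$ is periodic, and
$$
\sum_{i\in F}|\phi^*_{i+z}-\phi^*_i|\le CS\tau^d\min\{|z|,\tau\}\quad\mbox{for all }z\in\Z^d.
$$
Let $J^0_{ij}:=\lambda|i-j|^{-d-s}$. Let $J^1_{ij}:=(\Lambda-\lambda)|i-j|^{-d-s}$ if $v^*_i=v^*_j$ and $0<|i-j|_\infty\le\tau$, and $J^1_{ij}:=0$ otherwise. Put $R:=S\tau/4$, suppose that $W(e_d)<R-\tau$, and let $\phi$ be as in Lemma~\ref{scheme}. By~\eqref{rhos}, and since $s\ge1$ and $R\le\tau^2$,
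\begin{equation}\label{upper}
\SF J^1_{ij}|\nabla_{ij}v|\le C\lambda\big((1-\kappa_0)S+1\big)\tau^{d+1}\rho_s(\tau).
\end{equation}

We now bound the same sum from below. The set
$$
B:=\{i\in\Z^d:\ 0\le i_1,\dots,i_{d-1}<\tau,\ \ 0\le Si_1-i_d<\tau\}
$$
is a fundamental domain on which $v^*=0$. Fix a dyadic $m\le\tau/(20S)$, let $N:=\lfloor S\tau/(2m)\rfloor$, and let
$$
U:=\{i\in\Z^d:\ \tau/4\le Si_1\le\tau/2,\ \ 0\le i_2,\dots,i_{d-1}<\tau/2,\ \ 0\le i_d<m\}.
$$
Then $\#U\ge c\,m\tau^{d-1}/S$. For $i\in U$ and $t=0,\dots,N$, consider the cube
$$
C_{i,t}:=i+\lfloor tm/S\rfloor e_1+tm\,e_d+\{0,\dots,m-1\}^d.
$$
Its sites $x$ satisfy $0\le x_1,\dots,x_{d-1}<\tau$ and $\tau/4-2m-S<Sx_1-x_d<\tau/2+Sm$, so they lie in $B$. Different pairs $(i,t)$ give different cubes, and hence each site belongs to at most $m^d$ of them. Moreover, $|x-y|_\infty\le2m$ for $x\in C_{i,t}$ and $y\in C_{i,t+1}$.

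The average of $v$ on $C_{i,0}$ exceeds its average on $C_{i,N}$ by at least $Nm-R\ge S\tau/8$. Therefore
$$
\frac{S\tau}8\,\#U\le\sum_{i\in U}\sum_{t=0}^{N-1}\frac1{m^{2d}}\sum_{x\in C_{i,t}}\sum_{y\in C_{i,t+1}}|v_x-v_y|\le\frac1{m^d}\sum_{\substack{x,y\in B\\|x-y|_\infty\le2m}}|v_x-v_y|.
$$
So the last sum is at least $c\,m^{d+1}\tau^d$. We multiply by $m^{-d-s}$ and sum over the dyadic $m\le\sqrt\tau$, all of which are admissible. Since $s\ge1$, we get from~\eqref{rhos}
$$
\SF J^1_{ij}|\nabla_{ij}v|\ge c\Lambda\tau^d\sum_{m\le\sqrt\tau\ \rm dyadic}m^{1-s}\ge c\Lambda\tau^{d+1}\rho_s(\tau).
$$
With~\eqref{upper}, this gives $c\Lambda\le C(c'\Lambda+\lambda)$, which is false if $c'$ is small and $\Lambda/\lambda$ is large. Hence $W(e_d)\ge R-\tau\ge S\tau/8$, and the proof of Theorem~\ref{optimal} is complete.\qed

\section*{Conclusions}

For periodic ferromagnets with summable interactions, planelike ground states are governed by a renormalized convex problem on one period. From this fact we deduced:
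\begin{itemize}
\item the exact condition for their existence, including the critical field,
\item the optimal order of their width for large periods, both for arbitrary tails and for power-like interactions with any exponent,
\item the same threshold $\kappa=1$ for nonlocal perimeters with a forcing term, including integrable kernels.
\end{itemize}

\begin{thebibliography}{DNVV26}

\bibitem[AB01]{AB01} F. Auer, V. Bangert, \emph{Minimising currents and the stable norm in codimension one}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 1095--1100.

\bibitem[B14]{B14} A. Braides, \emph{An example of non-existence of plane-like minimizers for an almost-periodic Ising system}, J. Stat. Phys. 157 (2014), 295--302.

\bibitem[C20]{C20} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020), 1979--1995.

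\bibitem[CdlL01]{CdlL01} L. A. Caffarelli, R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. 54 (2001), 1403--1441.

\bibitem[CdlL05]{CdlL05} L. A. Caffarelli, R. de la Llave, \emph{Interfaces of ground states in Ising models with periodic coefficients}, J. Stat. Phys. 118 (2005), 687--719.

\bibitem[CRS10]{CRS10} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem[CGN14]{CGN14} A. Chambolle, M. Goldman, M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. 24 (2014), 1447--1489.

\bibitem[CK23]{CK23} A. Chambolle, L. Kreutz, \emph{Crystallinity of the homogenized energy density of periodic lattice systems}, Multiscale Model. Simul. 21 (2023); arXiv:2106.08111.

\bibitem[CT09]{CT09} A. Chambolle, G. Thouroude, \emph{Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem}, Netw. Heterog. Media 4 (2009), 127--152.

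\bibitem[CDV17]{CDV17} M. Cozzi, S. Dipierro, E. Valdinoci, \emph{Planelike interfaces in long-range Ising models and connections with nonlocal minimal surfaces}, J. Stat. Phys. 167 (2017), 1401--1451; arXiv:1605.06187.

\bibitem[CV18]{CV18} M. Cozzi, E. Valdinoci, \emph{Planelike minimizers of nonlocal Ginzburg-Landau energies and fractional perimeters in periodic media}, Nonlinearity 31 (2018); arXiv:1802.01564.

\bibitem[DNVV26]{DNVV26} S. Dipierro, M. Novaga, E. Valdinoci, R. Villa, \emph{Non-local planelike minimizers and $\Gamma$-convergence of periodic energies to a local anisotropic perimeter}, arXiv:2601.08677 (2026).

\bibitem[DSV26]{DSV26} S. Dipierro, R. Sabbatini, E. Valdinoci, \emph{Geometry of ground states in the long-range Ising model}, arXiv:2611.30604 (2026).

\bibitem[H32]{H32} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.

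\bibitem[M24]{M24} H. M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924), 25--60.

\bibitem[M86]{M86} J. Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 229--272.

\bibitem[P20]{P20} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. 199 (2020), 1685--1696.

\bibitem[S65]{S65} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--257.

\end{thebibliography}

\end{document}
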